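\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Voronoi measures and instability of rational maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabrera, Makienko and Poirier that a rational map is unstable if a critical point in its Julia set has a Voronoi measure of Mergelyan type. We also remove all summability hypotheses from their theorem on critical points separated from their orbits.
\end{abstract}

\maketitle

\section{Motivation and main results}

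Denote by $Rat_d$ the space of rational maps of degree $d\geq 2$, and by $J(R)$ and $F(R)$ the Julia and Fatou sets of $R\in Rat_d$. The map $R$ is \textit{structurally stable}, or just \textit{stable}, if all maps near it in $Rat_d$ are quasiconformally conjugate to it, and \textit{unstable} otherwise. Stable maps are dense by the work of R. Ma\~n\'e, P. Sad and D. Sullivan \cite{MSS}. The Fatou conjecture on density of hyperbolicity therefore amounts to saying that a critical point in $J(R)$ makes $R$ unstable.

Throughout, $c\in J(R)$ is a critical point, and
$$v=R(c),\qquad z_n=R^n(v),\qquad \sigma_n=\frac{1}{(R^n)'(v)},\qquad P_c(R)=\overline{\{z_n: n\geq 0\}}.$$
The sequence $\sigma(c)=\{\sigma_n\}$ is the \textit{spectrum} of $c$. From the standing assumptions of \cite{CMP} we keep the following:
\begin{itemize}
\item $R(\infty)=\infty$, and $P_c(R)$ is a bounded subset of $\C$;
\item $R$ has no critical relations, that is, the orbits of its critical points are infinite and pairwise disjoint (this is automatic for stable maps).
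\end{itemize}

When $\sum|\sigma_n|<\infty$, instability was proved under suitable non-degeneracy conditions by A. Avila \cite{Avila}, G. Levin \cite{Levin} and P. Makienko \cite{Mak}; see also M. Astorg \cite{Astorg}. To treat divergent series, C. Cabrera, P. Makienko and A. Poirier \cite{CMP} introduced the following measures.

\medskip

\textbf{Voronoi measures.} A \textit{N\"orlund matrix} $N$ is determined by numbers $q_n\geq 0$ with $q_0>0$ and $q_n/Q_n\to 0$, where $Q_n=q_0+\dots+q_n$. The sequence $\{|\sigma_n|\}$ is \textit{$N$-regular} if
$$\limsup_{n\to\infty} \sqrt[n]{t_n}\leq 1,\qquad\text{where}\quad t_n=\frac{1}{Q_n}\sum_{k=0}^n q_{n-k}|\sigma_k|.$$
In that case put, for complex $\lambda$ with $|\lambda|<1$,
$$\nu_\lambda=(1-\lambda)\sum_{n=0}^\infty\lambda^n\sum_{k=0}^n q_{n-k}\,\sigma_k\,\delta_{z_k}.$$
A \textit{Voronoi measure associated to $c$} is a $*$-weak limit of $\nu_{\lambda_i}/\|\nu_{\lambda_i}\|$ along a sequence $\lambda_i\to 1$ in the unit disk, where $\|\cdot\|$ is the total variation. A finite complex measure $\nu$ is an \textit{$M$-measure}, or is of \textit{Mergelyan type}, if its Cauchy transform
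$$f_\nu(w)=\int\frac{d\nu(z)}{z-w}$$
is non-zero at some point outside the support of $\nu$.

Our purpose is to give a simple proof of the main theorem of \cite{CMP}.

\begin{theorem}[{\cite[Theorem 1.10]{CMP}}]\label{th.main}
Let $\{|\sigma_n|\}$ be $N$-regular for some N\"orlund matrix $N$, and let some Voronoi measure associated to $c$ be an $M$-measure. Then $R$ is unstable.
\end{theorem}

As in the earlier work, we show that for a stable map the Cauchy transform is a fixed point of the Ruelle operator, and then that this fixed point is zero. Both steps become much shorter.

In \cite{CMP}, the first step rests on an identity between two Poincar\'e--Ruelle series, on estimates for these series at the critical points, and on invariant Beltrami differentials dual to the critical values. Further arguments are needed to change the kernel, to cover summable spectra and to allow general $N$. We replace all of this by a shift of the summation index and one comparison of residues (Proposition \ref{pr.fixed}). For the second step, \cite{CMP} quotes results of \cite{Mak} and \cite{McM} which identify $R$ as a Latt\`es map. We get a contradiction directly, in one small disk, from the fact that the orbit of $c$ is infinite (Proposition \ref{pr.zero}).

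The other two main theorems of \cite{CMP} also have short proofs. Say that $c$ and $P_c(R)$ are \textit{separated by the Fatou set} if they lie on different sides of a Jordan curve contained in $F(R)$. The next statement contains Theorem 1.11 and parts (2) and (3) of Theorem 1.12 of \cite{CMP}. Unlike them, it assumes nothing about the spectrum.

\begin{theorem}\label{th.sep}
If $c$ and $P_c(R)$ are separated by the Fatou set, then $R$ is unstable.
\end{theorem}

Part (1) of Theorem 1.12 of \cite{CMP} follows from our proof of Theorem \ref{th.main}.

\begin{corollary}\label{cor.bounded}
If $\sigma(c)$ is bounded, $P_c(R)$ has zero area, and $\sum\sigma_n\lambda^n$ does not tend to $0$ as $\lambda\to1^-$, then $R$ is unstable.
\end{corollary}

\textbf{Relation to earlier work.} The linearized conjugacy equation of Lemma \ref{lm.variation} is a standard tool \cite{Mane, Avila, Mak}. It is integrated against a measure in the proof of \cite[Theorem 1.5]{CMP}, for the family $R+t$. The same duality appears in \cite{CM}, where Cabrera and Makienko obtain instability with a dissipativity hypothesis in place of the Mergelyan condition. Our comparison of residues is a transposed form of the formula for the Ruelle operator on Cauchy kernels \cite{Levin, Mak}. The use of equality in the triangle inequality is Thurston's contraction argument \cite{DH, Epstein}; see \cite{LevinFixed} for its application to general Cauchy transforms. The end of the proof of Proposition \ref{pr.zero} is a shortcut through the study of holomorphic line fields in \cite[Lemma 3.16]{McM}. The surgery used for Theorem \ref{th.sep} is Avila's \cite{Avila}, after M. Shishikura \cite{Shi}; we add a locally constant perturbation and Hurwitz's theorem.

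A proof of the no invariant line fields conjecture has recently been proposed \cite{YCZ}. If confirmed, it would imply the Fatou conjecture and hence all the statements above. We have not seen that proof and make no use of it.

\section{Preliminary results}

We use three standard facts about rational maps.

\begin{itemize}
\item[(F1)] If $R$ is stable and $R_t$ is a holomorphic family in $Rat_d$ with $R_0=R$, then for small $t$ there are homeomorphisms $h_t$ of $\overline{\C}$ with $h_0=\mathrm{id}$ and $h_t\circ R=R_t\circ h_t$, such that $h_t(z)$ is holomorphic in $t$ and continuous in $(t,z)$. See \cite{MSS} and \cite[\S 7]{McS}.
\item[(F2)] If $R$ is stable, then $F(R)$ is the union of the basins of its finitely many attracting cycles \cite{Sullivan, MSS, Mane}.
\item[(F3)] If an open set $D$ meets $J(R)$, then $R^n(D)\supset J(R)$ for some $n$ \cite[Corollary 14.2]{Milnor}.
\end{itemize}

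Fact (F2) is only a convenience for Theorem \ref{th.main}; see Remark \ref{rm.Herman}.

Write $R=A/B$ with coprime polynomials $A$ and $B$, so that $\deg A=d>\deg B$. By a \textit{tangent vector} we mean a function $H/B^2$, where $H$ is a polynomial of degree at most $2d$. An \textit{invariant compact set} is a compact $K\subset\C$ with $R(K)\subset K$. Note that $R$ has no poles on such a set.

\begin{lemma}\label{lm.variation}
Let $R$ be stable and let $K$ be an invariant compact set. For every tangent vector $X$ there is $\alpha\in C(K)$ with $\alpha\circ R-R'\alpha=X$ on $K$.
\end{lemma}

\begin{proof}
On pairs of polynomials of degree at most $d$, the kernel of the linear map $(A_1,B_1)\mapsto A_1B-AB_1$ is spanned by $(A,B)$. Its image therefore consists of all polynomials of degree at most $2d$. So $X$ is the derivative at $t=0$ of a family $R_t=(A+tA_1)/(B+tB_1)$. Take $h_t$ from (F1) and put $\alpha=\partial_th_t|_{t=0}$, which is continuous on $K$ by Cauchy's formula. Now differentiate $h_t\circ R=R_t\circ h_t$ at $t=0$.
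\end{proof}

Only the following property of Voronoi measures will matter.

\begin{definition}
A finite complex measure $\nu$ on an invariant compact set $K$ is \textit{balanced} if $\int u\,d\nu=\int\psi\,d\nu$ for all $u,\psi\in C(K)$ such that $u\circ R=R'\psi$ on $K$.
\end{definition}

This is the invariance relation $\int (u\circ R)/R'\,d\nu=\int u\,d\nu$ of \cite{CMP, CM} with the denominator cleared. If $c\in K$, the equation $u\circ R=R'\psi$ forces $u(v)=0$. For this reason we need not distinguish between summable and non-summable spectra.

\section{Cauchy transforms and the Ruelle operator}

In this section $K$ is any invariant compact set. ``Integrable'' and ``almost every'' refer to area.

\begin{proposition}\label{pr.fixed}
Let $R$ be stable and let $\nu$ be a balanced measure on $K$. Then $f=f_\nu$ is holomorphic and integrable on $\C\setminus K$, and
\begin{equation}\label{eq.fixed}
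f(w)=\sum_{R(y)=w}\frac{f(y)}{R'(y)^2}
\end{equation}
for every $w\in\C\setminus K$ which is not a critical value.
\end{proposition}

\begin{proof}
Let $u$ and $\psi$ be rational functions without poles on $K$ such that $u\circ R-R'\psi$ is a tangent vector. Lemma \ref{lm.variation} gives $\alpha\in C(K)$ with $(u-\alpha)\circ R=R'\cdot(\psi-\alpha)$ on $K$. Since $\nu$ is balanced,
\begin{equation}\label{eq.test}
\int u\,d\nu=\int\psi\,d\nu.
\end{equation}

The polynomial $B^2R'=A'B-AB'$ has degree at most $2d-2$, so we may take $u=0$ and $\psi=1$ or $\psi=z$. Hence $\int d\nu=\int z\,d\nu=0$, and $f(w)=O(|w|^{-3})$ at infinity. By Fubini's theorem $f$ is integrable on bounded sets, so it is integrable.

Next take
$$u(z)=\frac{1}{z-w},\qquad \psi(z)=\sum_{R(y)=w}\frac{1}{R'(y)^2\,(z-y)}.$$
The points $y$ lie in $\C\setminus K$ because $w$ does. At each of them, $u\circ R$ and $R'\psi$ have simple poles with the same residue $1/R'(y)$. Therefore
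$$B^2\cdot(u\circ R-R'\psi)=\frac{B^3}{A-wB}-(A'B-AB')\,\psi$$
has no poles in $\C$. It is $O(|z|^{2d-3})$ at infinity, so $u\circ R-R'\psi$ is a tangent vector. For this pair, \eqref{eq.test} is exactly \eqref{eq.fixed}.
\end{proof}

\begin{proposition}\label{pr.zero}
Let $f$ be holomorphic and integrable on $\C\setminus K$ and satisfy \eqref{eq.fixed}. Then $f$ vanishes at every point of $\C\setminus K$ which lies in an attracting basin or in $J(R)$.
\end{proposition}

\begin{proof}
Set $f=0$ on $K$. Then for almost every $w\in\C$,
$$|f(w)|\leq\sum_{R(y)=w}\frac{|f(y)|}{|R'(y)|^2}.$$
By a change of variables both sides have the same finite integral, so equality holds almost everywhere. This has two consequences.

First, the finite measure $|f|\,|dz|^2$ is $R$-invariant. An attracting basin contains only finitely many recurrent points, so it has measure zero by the Poincar\'e recurrence theorem. Thus $f$ vanishes there.

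Second, for almost every $w$, each non-zero term $f(y)/R'(y)^2$ is a positive multiple of $f(w)$. Preimages of null sets under non-constant holomorphic maps are null, so we may iterate this. We obtain
\begin{equation}\label{eq.positive}
\theta_m(z):=\frac{f(R^m(z))\,(R^m)'(z)^2}{f(z)}>0
\end{equation}
for all $m\geq0$ and almost every $z$ with $f(z)\neq0$.

Suppose that $f$ has no zeros in some disk $D\subset\C\setminus K$ which meets $J(R)$. By (F3), choose $n$ with $R^n(D)\supset J(R)$. Since the orbit of $c$ is infinite, there is $k\geq1$ such that $R^k(c)$ is not a critical value of $R^n$. Pick $a,b\in D$ with
$$R^n(a)=c,\qquad R^n(b)=R^k(c).$$
As $R^n$ is invertible near $b$, there is a non-constant holomorphic map $g$ near $a$ with $g(a)=b$ and $R^n\circ g=R^{n+k}$. The point $a$ is critical for $R^{n+k}$, so $g'(a)=0$. By \eqref{eq.positive} and the chain rule, almost everywhere near $a$,
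$$\frac{f(g(z))\,g'(z)^2}{f(z)}=\frac{\theta_{n+k}(z)}{\theta_n(g(z))}>0.$$
The left side is holomorphic near $a$, so it is a positive constant. But it vanishes at $a$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The Abel case}

Suppose that $\sum\sigma_n\lambda^n$ has radius of convergence at least $1$. For $|\lambda|<1$, put
$$m_\lambda=\sum_{n=0}^\infty\lambda^n\sigma_n\,\delta_{z_n}.$$

\begin{theorem}\label{th.Abel}
Let $\nu$ be the $*$-weak limit of a sequence $r_im_{\lambda_i}$, where $r_i\in\C$, $|\lambda_i|<1$ and $\lambda_i\to1$. If $R$ is stable, then $f_\nu=0$ outside the support of $\nu$.
\end{theorem}

\begin{proof}
Let $K=\{c\}\cup P_c(R)$, an invariant compact set, and let $u,\psi\in C(K)$ satisfy $u\circ R=R'\psi$. Evaluation at $c$ gives $u(z_0)=0$, and evaluation at $z_n$ gives $\sigma_{n+1}u(z_{n+1})=\sigma_n\psi(z_n)$. Hence
$$\int u\,dm_\lambda=\lambda\int\psi\,dm_\lambda.$$
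Taking $\lambda=\lambda_i$, multiplying by $r_i$ and passing to the limit, we see that $\nu$ is balanced. By Propositions \ref{pr.fixed} and \ref{pr.zero} and by (F2), $f_\nu=0$ on $\C\setminus K$.

The set $K$ has no interior, because the iterates of $R$ are uniformly bounded on it while $K\subset J(R)$. Since $f_\nu$ is continuous outside the support of $\nu$, it vanishes there.
\end{proof}

\subsection{The Voronoi case}

A N\"orlund matrix only multiplies $m_\lambda$ by a scalar.

\begin{proof}[Proof of Theorem \ref{th.main}]
Since $Q_{n-1}/Q_n=1-q_n/Q_n\to1$, we have $\sqrt[n]{Q_n}\to1$. Put $q(\lambda)=\sum q_n\lambda^n$. For $0<r<1$, multiplication of series with non-negative terms and $N$-regularity give
$$q(r)\sum_{n=0}^\infty|\sigma_n|r^n=\sum_{n=0}^\infty t_nQ_nr^n<\infty.$$
Both factors on the left are positive, so both are finite. Thus $m_\lambda$ is defined for $|\lambda|<1$, and $\nu_\lambda=(1-\lambda)q(\lambda)\,m_\lambda$. Every Voronoi measure is therefore a limit as in Theorem \ref{th.Abel}. If $R$ is stable, none of them is an $M$-measure.
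\end{proof}

This completes the proof of Theorem \ref{th.main}. The rest of the paper is not needed for it.

\begin{remark}\label{rm.Herman}
Fact (F2) rests on Sullivan's theorem on wandering domains and Ma\~n\'e's theorem on Herman rings, but the proof above can do without both. A Fatou component containing a recurrent point is periodic. So the recurrence argument in Proposition \ref{pr.zero} covers all components except Siegel disks and Herman rings. A stable map has no indifferent cycles \cite{MSS}, hence no Siegel disks.

On a cycle of Herman rings, choose linearizing coordinates $\zeta$ so that $R$ preserves $d\zeta/\zeta$. Let $\Gamma\subset\C$ be a cycle of invariant circles, oriented by $\arg\zeta$. By a change of variables, $\nu=(\zeta'/\zeta)^2dz|_\Gamma$ is balanced. If $R$ is stable, the two propositions with $K=\Gamma$ give $f_\nu=0$ on $J(R)\cap\C$. Every component of $\C\setminus\Gamma$ meets the perfect set $J(R)$, so $f_\nu=0$ off $\Gamma$. This is impossible, since $f_\nu$ jumps by $2\pi i(\zeta'/\zeta)^2$ across $\Gamma$.
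\end{remark}

\subsection{Bounded spectra and separated critical points}

\begin{proof}[Proof of Corollary \ref{cor.bounded}]
Suppose that $R$ is stable. Following \cite{CMP}, apply Lemma \ref{lm.variation} with $X=1$ and $K=\{c\}\cup P_c(R)$. By induction $\sigma_n\alpha(z_n)=\sigma_0+\dots+\sigma_n$, so
$$(1-\lambda)\int\alpha\,dm_\lambda=\sum_{n=0}^\infty\sigma_n\lambda^n.$$
For $0<\lambda<1$ the measures $(1-\lambda)m_\lambda$ have total variation at most $\sup|\sigma_n|$. By the identity, they have a non-zero $*$-weak limit $\nu$ along some sequence $\lambda_i\to1$. Theorem \ref{th.Abel} gives $f_\nu=0$ off $P_c(R)$, hence almost everywhere. But $\bar\partial f_\nu=-\pi\nu$ as distributions, so $\nu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sep}]
Suppose that $R$ is stable. The Jordan curve splits $J(R)$ into disjoint compact sets $J_1\ni c$ and $J_0\supset P_c(R)$. Choose a smooth function $\chi$ on $\overline\C$ which equals $1$ near $J_1$, and equals $0$ near $J_0$ and near the finitely many critical points, poles and attracting periodic points in $F(R)$. The support $E$ of $d\chi$ is then a compact subset of $F(R)$ containing none of these points. Put
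$$G_t=R+t\chi.$$
For $z\notin E$, the map $G_t(z)$ is holomorphic in $(t,z)$. Near $E$ and for small $t$, it is a local diffeomorphism with dilatation $1+O(|t|)$.

Let $V$ be an open neighborhood of the attracting cycles with $\overline V\subset F(R)\setminus E$ and $R(\overline V)\subset V$. By (F2), $R^s(E)\subset V$ for some $s$. For $t$ in a small disk $\Delta$ about $0$ we still have
$$G_t(\overline V)\subset V,\qquad G_t^s(E)\subset V,\qquad c\notin G_t^j(E)\quad\text{for } 0\leq j<s.$$
So a $G_t$-orbit visits $E$ at most $s$ times, and no point of $E\cup V$ is ever mapped to $c$.

It follows that the Beltrami coefficients of the iterates $G_t^n$ stabilize at almost every point. Their limit is $G_t$-invariant and has norm $O(|t|)$. Let $\phi_t$ be the quasiconformal homeomorphism with this coefficient which fixes $0$, $1$ and $\infty$. Then $\phi_t\circ G_t\circ\phi_t^{-1}$ is rational and tends uniformly to $R$ as $t\to0$. After shrinking $\Delta$, stability shows that each $G_t$ is topologically conjugate to $R$, and so has no critical relations. In particular, no positive iterate of $G_t$ sends a critical point to the critical point $c$.

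Hence, for each $n$, the solutions of $G_t^n(z)=c$ are simple. By the implicit function theorem and the compactness of $\overline\C$, they form an unbranched covering of $\Delta$. Every point of $R^{-n}(c)$ is thus the value at $0$ of a holomorphic map $a:\Delta\to\overline\C\setminus V$ with $G_t^n(a(t))=c$. For all $t\in\Delta$,
$$a(t)\neq v\qquad\text{and}\qquad a(t)\neq v+t.$$
Indeed, the $G_t$-orbit of $v$ stays in $P_c(R)$, which does not contain $c$, while $v+t=G_t(c)$ and $c$ is not periodic for $G_t$.

By (F3) there are such maps $a_j$ with $a_j(0)\to v$. By Montel's theorem a subsequence converges to a holomorphic map $a_\infty$ with $a_\infty(0)=v$. Hurwitz's theorem now gives both $a_\infty(t)\equiv v$ and $a_\infty(t)\equiv v+t$, which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Astorg} M. Astorg, \emph{Summability condition and rigidity for finite type maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 399--423.

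\bibitem{Avila} A. Avila, \emph{Infinitesimal perturbations of rational maps}, Nonlinearity \textbf{15} (2002), 695--704.

\bibitem{CM} C. Cabrera and P. Makienko, \emph{On automorphic measures, Lyapunov exponents, and instability of rational maps}, arXiv:2606.10007 (2026).

\bibitem{CMP} C. Cabrera, P. Makienko and A. Poirier, \emph{On N\"orlund--Voronoi summability and instability of rational maps}, Arnold Math. J. \textbf{6} (2020), 523--549. Statement numbers refer to arXiv:1702.03972.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{Epstein} A. Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, arXiv:math/9902158 (1999).

\bibitem{Levin} G. Levin, \emph{On an analytic approach to the Fatou conjecture}, Fund. Math. \textbf{171} (2002), 177--196.

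\bibitem{LevinFixed} G. Levin, \emph{Fixed points of the Ruelle--Thurston operator and the Cauchy transform}, arXiv:2002.03430 (2020).

\bibitem{Mak} P. Makienko, \emph{Remarks on the Ruelle operator and the invariant line fields problem: II}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1561--1581.

\bibitem{Mane} R. Ma\~n\'e, \emph{On the instability of Herman rings}, Invent. Math. \textbf{81} (1985), 459--471.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem{McM} C. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Studies 135, Princeton University Press, 1994.

\bibitem{McS} C. McMullen and D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a holomorphic dynamical system}, Adv. Math. \textbf{135} (1998), 351--395.

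\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Studies 160, Princeton University Press, 2006.

\bibitem{Shi} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 1--29.

\bibitem{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. (2) \textbf{122} (1985), 401--418.

\bibitem{YCZ} Ye, Chen and Zhao, Hexagon preprint 2612.05773v2 (2026), as reported in \emph{Local connectivity and rigidity of complex polynomials}, arXiv:2612.49748.

\end{thebibliography}

\end{document}
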